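\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\sB}{s_{\mathrm{b}}}
\newcommand{\sF}{s_{\mathrm{f}}}
\newcommand{\sW}{s_{\mathrm{wave}}}
\newcommand{\AW}{A_{\mathrm{wave}}}
\newcommand{\AS}{A_{\mathrm{stat}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\QED}{\hfill QED\medskip}

\begin{document}

\title{\uppercase{A short proof of global well-posedness in gyroscopic Lorentz electrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Appel and Kiessling that a relativistic
spinning charge at rest, coupled to the Maxwell field, has a unique global evolution
which can be computed by iterating a contraction in a weighted $L^1$ space.
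Their fixed point map is shown to satisfy, pointwise in time, the inequality
familiar from the Picard--Lindel\"of theorem. The proof of this inequality consists of
one inner product and one splitting of a cross product. The theorem follows under the
original hypotheses and with a smaller contraction constant. The exponential damping
of axially symmetric solutions is recovered in a few more lines.
\end{abstract}

\section{Introduction}

The extended electron of Abraham and Lorentz allows one to pose the interaction
of a particle with its own radiation as an initial value problem; see the
monograph~\cite{spohn}. Global solutions of the semi-relativistic Abraham model were
constructed in~\cite{komechspohn,bauerduerr}. A rotating charge with a regular density,
and with bare spin proportional to its angular velocity, is treated
in~\cite{IKS,falconi,KK}. In the relativistic Lorentz electrodynamics (LED)
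of~\cite{nodvik,AKaop} the bare spin is a nonlinear function of the angular velocity,
and the charge may be concentrated on a shell. For \emph{gyroscopic} LED, where the
center of the particle is held at rest, Appel and Kiessling~\cite[Theorem~1]{AK}
proved the following:
\begin{itemize}
\item the Cauchy data determine a unique solution for all positive and negative times;
\item the bare spin is the fixed point of an explicit map $F$, which contracts an
exponentially weighted $L^1$ norm if the weight decays fast enough;
\item the iterates of $F$, started from the initial spin, converge to the solution in that norm.
\end{itemize}
We know of no proof of this theorem besides theirs. It represents the moment of inertia
by an integral involving $\operatorname{artanh}$, and uses convexity to obtain a
Lipschitz bound for the map $W$ from spin to angular velocity. A second lemma treats
$W\times W$. The map $F$ is then multiplied out, and each of four resulting terms, one of
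them a double time integral, receives its own chain of weighted estimates.

In this paper we prove all three assertions by a shorter argument, which rests on two
observations:
\begin{itemize}
\item the Lipschitz bound for $W$ follows from a single inner product, and needs neither
convexity nor an evaluation of the moment of inertia, only its monotonicity;
\item the field spin should not be multiplied out. It is uniformly bounded, and its
differences are convolutions. This gives at once
$|F(u)(t)-F(v)(t)|\le\lambda_0\int_0^t|u-v|$, after which the weight is used only once.
\end{itemize}
The proof proper occupies Sections~\ref{sec:lip} and~\ref{sec:gwp}.

The reduction to the map $F$ and the choice of norm are due to Appel and Kiessling.
We rederive the reduction, so that no result of~\cite{AK} is assumed.
Exponential weights in fixed point arguments go back to Bielecki~\cite{bielecki};
see~\cite{kwapisz} for Volterra equations in $L^p$. Deducing a Lipschitz bound for an
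inverse from strong monotonicity is a standard device, cf.~\cite{minty}.
Apart from calculus, we use only the classical solution formulas for the wave equation
and Banach's fixed point theorem.

\section{Notation}

We use Gaussian units with $c=1$. Charge and bare rest mass are described by rotation
invariant measures $\rho\le0$ and $m\ge0$ on the ball $\{x\in\Rset^3:|x|\le R\}$.
They are written $f_{\mathrm e}(|x|)\,\dd^3x$ and $f_{\mathrm m}(|x|)\,\dd^3x$
in~\cite{AK}; volume and surface distributions are both allowed.
The total charge is $-e$, there is no point charge at the center, and the moment of
inertia at rest,
\[
I_0=\frac23\int|x|^2\,m(\dd x),
\]
is positive and finite. We write $\norm{\cdot}_\infty$ and $\norm{\cdot}_1$ for the
supremum and $L^1$ norms of functions of time. For $\lambda>0$, $L^1_\lambda$ is the
Banach space of measurable $u:[0,\infty)\to\Rset^3$ with finite norm
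$\norm{u}_{1,\lambda}=\int_0^\infty e^{-\lambda t}|u(t)|\,\dd t$.

\section{The Cauchy problem}

\subsection{Evolution equations}

A particle gyrating with angular velocity $\om(t)$ carries the divergence-free current
$(\om\times x)\rho$. In the Coulomb gauge the fields are $E=-\nabla\phi-\partial_tA$ and
$B=\nabla\times A$, where $\phi$ is the static, radial Coulomb potential of $\rho$.
Maxwell's equations reduce to
\begin{equation}\label{wave}
(\partial_t^2-\Delta)A=4\pi\,(\om(t)\times x)\,\rho .
\end{equation}
The bare spin
\begin{equation}\label{bare}
\sB=\int\frac{x\times(\om\times x)}{\sqrt{1-|\om\times x|^2}}\;m(\dd x)
\end{equation}
is driven by the Lorentz torque,
\begin{equation}\label{torque}
\dot s_{\mathrm b}=\int x\times\big(E+(\om\times x)\times B\big)\,\rho(\dd x).
\end{equation}

\subsection{Cauchy data}

We prescribe divergence-free fields $A(\cdot,0)$ and $\partial_tA(\cdot,0)$, and an
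angular velocity $\om_0$ with $|\om_0|R\le1$ whose bare spin $\sB(0)$ is finite. Let
\[
\AS(x)=\int\frac{\om_0\times y}{|x-y|}\,\rho(\dd y),
\]
and let $\AW$ solve the free wave equation with data $A(\cdot,0)-\AS$ and
$\partial_tA(\cdot,0)$. As in~\cite{AK}, the one requirement on the incoming wave is that
\begin{equation}\label{hyp}
\sW(t)=\int x\times\AW(x,t)\,\rho(\dd x)
\quad\text{is a bounded measurable function of }t.
\end{equation}
For example, if the data of $\AW$ are $C^1$ with compact support, Kirchhoff's formula
shows that $\sW$ is continuous and vanishes for large $|t|$.

\section{Gyroscopic LED}

We work with $t\ge0$ and return to negative times in Section~\ref{sec:gwp}.

\subsection{Elimination of the field}

Let $\om$ be bounded and measurable on $[0,\infty)$, and adopt the convention
$\om(t)=\om_0$ for $t<0$. The unique distributional solution of the Cauchy problem
for~\eqref{wave} is
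\begin{equation}\label{ret}
A(x,t)=\AW(x,t)+\int\frac{\om(t-|x-y|)\times y}{|x-y|}\,\rho(\dd y),
\end{equation}
because the retarded integral solves~\eqref{wave} and equals $\AS$ for $t\le0$.
The particle will feel this field only through the \emph{field spin}
\[
\sF(t)=\int x\times A(x,t)\,\rho(\dd x).
\]

To compute $\sF$, insert~\eqref{ret} and average over simultaneous rotations of $x$
and $y$. These preserve $\rho\otimes\rho$ and $|x-y|$, and the average of the matrix
$y\otimes x$ is $\frac13(x\cdot y)$ times the identity. Hence $x\times(\om\times y)$ may be
replaced by $\frac23(x\cdot y)\,\om$. At fixed $|x|$ and $|y|$, the cosine of the angle
$\theta$ between $x$ and $y$ is uniformly distributed on $[-1,1]$. As in Newton's shell
theorem we substitute $\tau=|x-y|$, for which
\[
\cos\theta=\frac{|x|^2+|y|^2-\tau^2}{2|x||y|},\qquad
\frac{|x||y|}{|x-y|}\,|\dd\cos\theta|=\dd\tau .
\]
The second identity also shows that the integrals converge absolutely. With
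$\chi(z)=z$ for $|z|\le1$ and $\chi(z)=0$ otherwise, we obtain
\begin{align}
\sF(t)&=\sW(t)+\int_0^{\infty}K(\tau)\,\om(t-\tau)\,\dd\tau, \label{sf}\\
K(\tau)&=\frac13\iint\chi\Big(\frac{|x|^2+|y|^2-\tau^2}{2|x||y|}\Big)\,
\rho(\dd x)\,\rho(\dd y),\qquad \tau\ge0. \label{K}
\end{align}
This is the kernel of~\cite{AK}. Evidently $|K|\le e^2/3$, and $K(\tau)=0$ for $\tau>2R$.

\subsection{The angular velocity as a function of the bare spin}

By symmetry about the axis of $\om$, relation~\eqref{bare} reads $\sB=I(|\om|)\,\om$ with
\[
I(r)=\int\frac{\zeta^2}{\sqrt{1-r^2\zeta^2}}\;m(\dd x),
\]
where $\zeta$ is the distance of $x$ from that axis. On $[0,1/R)$ the function $I$ is
continuous and nondecreasing, and $I(0)=I_0$. So $r\mapsto rI(r)$ is an increasing
bijection of $[0,1/R)$ onto an interval $[0,s^\sharp)$, where $s^\sharp=R^{-1}\sup I\le\infty$.

For $|u|<s^\sharp$, let $W(u)$ be the unique $\om$ with $|\om|<1/R$ and $I(|\om|)\,\om=u$.
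For $|u|\ge s^\sharp$ we follow~\cite{AK} and set $W(u)=u/(R|u|)$.
From now on~\eqref{bare} is replaced by $\om=W(\sB)$. The map $W$ is odd,
$|W|\le1/R$, and $W(\sB(0))=\om_0$. Put $\alpha(u)=I(|W(u)|)$ for $|u|<s^\sharp$, and
$\alpha(u)=R|u|$ otherwise. Then
\begin{equation}\label{mono}
u=\alpha(u)W(u),\qquad \alpha(u)\ge I_0,\qquad
\alpha(u)\text{ and }|W(u)|\text{ are nondecreasing in }|u|.
\end{equation}

\subsection{The canonical spin equation}

Suppose for the moment that $A$ is $C^1$. Since $\phi$ is radial, the electric part of
the torque~\eqref{torque} is $-\dot s_{\mathrm f}$. The magnetic part has the integrand
$(\om\times x)(x\cdot B)$. A curl has zero flux through every sphere, so
\[
0=\int x\cdot\big(\nabla\times(x_iA)\big)\,\rho(\dd x)
 =\int\big(x_i\,(x\cdot B)-(x\times A)_i\big)\,\rho(\dd x),\qquad i=1,2,3.
\]
The magnetic part is therefore $\om\times\sF$. As $\om\times\sB=0$,
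equation~\eqref{torque} is equivalent to
\begin{equation}\label{canon}
\dot s=\om\times s,\qquad s=\sB+\sF .
\end{equation}
This form requires no derivatives of $A$, and it is the equation to which the theorem
of~\cite{AK} refers. By a \emph{solution} we mean a measurable function $\sB$ with the
prescribed initial value such that, with $\om=W(\sB)$ and $A$ the resulting solution
of~\eqref{wave}, the function $s$ is locally absolutely continuous and
satisfies~\eqref{canon} almost everywhere.

\subsection{The fixed point problem}

For measurable $u:[0,\infty)\to\Rset^3$, let $\om[u]$ equal $W(u(t))$ for $t\ge0$ and
$\om_0$ for $t<0$. Let $\sF[u]$ be given by~\eqref{sf} with $\om=\om[u]$.
The value $\sF[u](0)$, and with it $s_0=\sB(0)+\sF[u](0)$, is fixed by the data. Define
\begin{equation}\label{F}
F(u)(t)=s_0-\sF[u](t)+\int_0^t\om[u](\tau)\times\sF[u](\tau)\,\dd\tau .
\end{equation}
Since $\om\times s=\om\times\sF$ in~\eqref{canon}, the forward solutions are exactly the
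fixed points of $F$. If one inserts
\[
\sF[u](t)=\sW(t)+\int_0^tK(t-\tau)\,W(u(\tau))\,\dd\tau+\om_0\int_t^\infty K(\tau)\,\dd\tau
\]
and multiplies out, \eqref{F} becomes term by term the map of~\cite[Sect.~5.4]{AK}.
We keep the form~\eqref{F} and note instead that, for every $u$,
\begin{equation}\label{M}
|\om[u]|\le 1/R,\qquad |\sF[u]|\le M:=\norm{\sW}_\infty+\norm{K}_1/R .
\end{equation}

\subsection{Lipschitz estimates}\label{sec:lip}

\noindent\textbf{Lemma 1}:
\textit{For all $u,v\in\Rset^3$ one has $|W(u)-W(v)|\le|u-v|/I_0$.}
\smallskip

\textit{Proof.}
We may assume $|u|\ge|v|$. Write $p=W(u)$ and $q=W(v)$. By~\eqref{mono},
$\alpha(u)\ge\alpha(v)\ge I_0$ and $|p|\ge|q|$. The latter gives $p\cdot(p-q)\ge0$. Hence
\[
(u-v)\cdot(p-q)=\alpha(v)\,|p-q|^2+\big(\alpha(u)-\alpha(v)\big)\,p\cdot(p-q)\ge I_0\,|p-q|^2 ,
\]
and the Cauchy--Schwarz inequality finishes the proof.\QED

\noindent\textbf{Proposition 1}:
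\textit{Let $\lambda_0=\big(\norm{K}_\infty+M+\norm{K}_1/R\big)/I_0$.
For all measurable $u,v$ and all $t\ge0$,}
\begin{equation}\label{picard}
|F(u)(t)-F(v)(t)|\le\lambda_0\int_0^t|u(\tau)-v(\tau)|\,\dd\tau .
\end{equation}

\textit{Proof.}
Put $\delta=\om[u]-\om[v]$ and $\sigma=\sF[u]-\sF[v]$. The wave and the common past
cancel in~\eqref{sf}, leaving $\sigma(t)=\int_0^tK(t-\tau)\,\delta(\tau)\,\dd\tau$.
Splitting the cross product in~\eqref{F},
\[
F(u)(t)-F(v)(t)=-\sigma(t)+\int_0^t\delta\times\sF[u]\,\dd\tau+\int_0^t\om[v]\times\sigma\,\dd\tau .
\]
By~\eqref{M} and the convolution inequality $\int_0^t|\sigma|\le\norm{K}_1\int_0^t|\delta|$,
the three terms are at most $\norm{K}_\infty$, $M$, and $\norm{K}_1/R$ times
$\int_0^t|\delta|$, respectively. By Lemma~1, $|\delta|\le|u-v|/I_0$.\QED

\subsection{Global well-posedness}\label{sec:gwp}

By~\eqref{M}, every measurable $u$ satisfies
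\begin{equation}\label{growth}
|F(u)(t)|\le|s_0|+M(1+t/R).
\end{equation}
So the range of $F$, and in particular every forward solution, lies in $L^1_\lambda$
for all $\lambda>0$. Integrating~\eqref{picard} against $e^{-\lambda t}$ and exchanging
the two integrations gives
\begin{equation}\label{contr}
\norm{F(u)-F(v)}_{1,\lambda}\le\frac{\lambda_0}{\lambda}\,\norm{u-v}_{1,\lambda}.
\end{equation}
For $\lambda>\lambda_0$, Banach's theorem now provides a unique fixed point in
$L^1_\lambda$, to which every sequence of iterates converges. Changing $u$ on a null set
does not change any value $F(u)(t)$, so exactly one representative of the fixed point
satisfies the equation for all $t\ge0$.

The substitution $(\sB,\om,A)(t)\mapsto-(\sB,\om,A)(-t)$ preserves~\eqref{wave},
\eqref{canon}, and the relation $\om=W(\sB)$. It turns $\sW(t)$ into $-\sW(-t)$, so it
also preserves~\eqref{hyp}. The backward problem is thus another forward problem, and
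the two solutions join at $t=0$, where they have the same data. We have proved the
theorem of Appel and Kiessling.
\medskip

\noindent\textbf{Theorem 1}:
\textit{For all Cauchy data satisfying~\eqref{hyp}, equation~\eqref{canon} has exactly
one solution $t\mapsto\sB(t)$ on $\Rset$. Its restriction to $t\ge0$ belongs to every
$L^1_\lambda$. For each $\lambda>\lambda_0$ the map $F$ is a contraction of $L^1_\lambda$
with constant $\lambda_0/\lambda$, and the iterates
\[
\sB^{(0)}\equiv\sB(0),\qquad \sB^{(n+1)}=F\big(\sB^{(n)}\big)
\]
converge to $\sB$ in $\norm{\cdot}_{1,\lambda}$. The corresponding statements hold
for $t\le0$.}
\medskip

\noindent\textbf{Remark 1}:
The Lipschitz constant in~\cite[Proposition~1]{AK} is
$L=\lambda_0/\lambda+\norm{K}_\infty/(\lambda^2RI_0)$. Theorem~1 therefore covers every
$\lambda$ for which $L<1$. The bounds after~\eqref{K} give the explicit estimate
$\lambda_0\le\big(\norm{\sW}_\infty+\frac53e^2\big)/I_0$.
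\medskip

\noindent\textbf{Remark 2}:
Induction in~\eqref{picard} yields
\[
|\sB^{(n)}(t)-\sB(t)|\le\frac{(\lambda_0t)^n}{n!}\,\sup_{0\le\tau\le t}|\sB(\tau)-\sB(0)| .
\]
So the iterates converge locally uniformly. By~\eqref{growth} and dominated convergence,
they also converge in $L^1_\lambda$ for \emph{every} $\lambda>0$.

\section{Axially symmetric radiation damping}

The damping result of~\cite[Proposition~3]{AK} follows from Lemma~1 if one uses a growing
weight. Of the rotation-reflection symmetry assumed there, only the rotations are needed
for this purpose.
\medskip

\noindent\textbf{Proposition 2}:
\textit{Let the Cauchy data be invariant under rotations about an axis. Let the data of
$\AW$ be $C^1$, with compact support disjoint from that of $\rho$. If $\norm{K}_1<I_0$,
then for every $\gamma>0$ with $e^{2R\gamma}\norm{K}_1\le I_0$ there is a constant $C$ such
that $|\sB(t)-\sB(0)|\le Ce^{-\gamma t}$ for all $t\ge0$.}
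\smallskip

\textit{Proof.}
The function $\sW$ is continuous and vanishes at $t=0$ and for large $t$. By symmetry,
$\sB(0)$ and $\sW(t)$ lie on the axis. The same then holds for all iterates, and hence
for $\sB$. The integral in~\eqref{F} vanishes, and so
\[
\sB(t)-\sB(0)=-\sW(t)-\int_0^tK(\tau)\,\big(W(\sB(t-\tau))-W(\sB(0))\big)\,\dd\tau .
\]
Let $D(T)=\sup_{0\le t\le T}e^{\gamma t}|\sB(t)-\sB(0)|$, which is finite
by~\eqref{growth}. Lemma~1 gives
\[
D(T)\le\sup_{t\ge0}e^{\gamma t}|\sW(t)|+\kappa\,D(T),\qquad
\kappa=\frac1{I_0}\int_0^{2R}e^{\gamma\tau}|K(\tau)|\,\dd\tau .
\]
Since $e^{\gamma\tau}<e^{2R\gamma}$ for $\tau<2R$, we have $\kappa<1$. Thus $D(T)$ is bounded
uniformly in $T$.\QED

\section{Open problems}

For a shell of radius $R$ carrying the charge $-e$ and the bare mass $m_{\mathrm b}$,
one has $s^\sharp=\infty$, $I_0=\frac23m_{\mathrm b}R^2$, and
$K(\tau)=\frac13e^2\big(1-\tau^2/(2R^2)\big)$ on $[0,2R]$. The threshold in Theorem~1 is then
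\[
\lambda_0=\frac{3}{2m_{\mathrm b}R^2}\Big(\norm{\sW}_\infty+\frac{8\sqrt2-1}{9}\,e^2\Big).
\]
Proposition~2 requires $e^2/(m_{\mathrm b}R)<3/(2\sqrt2-1)$, as in~\cite{AK}.
Our argument does not decide what happens without this smallness condition or without
axial symmetry. For a linear relation between spin and angular velocity, relaxation
has been proved under nonresonance conditions~\cite{kunze,KK2}.

A second question concerns mass distributions with $s^\sharp<\infty$. Both here and
in~\cite{AK}, the theorem then refers to the continued law $\om=W(\sB)$, which agrees
with~\eqref{bare} as long as $|\sB|\le s^\sharp$. Since~\eqref{canon} conserves $|s|$, we
have $|\sB|\le|s_0|+M$, so the continuation is never used if $|s_0|+M\le s^\sharp$.
It would be interesting to characterize all data for which the equator stays slower
than light.

\begin{thebibliography}{99}

\bibitem{AKaop}
W. Appel and M. K.-H. Kiessling, Mass and spin renormalization in Lorentz electrodynamics,
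\textit{Ann. Phys.} \textbf{289} (2001), 24--83.

\bibitem{AK}
W. Appel and M. K.-H. Kiessling, Scattering and radiation damping in gyroscopic Lorentz
electrodynamics, \textit{Lett. Math. Phys.} \textbf{60} (2002), 31--46; arXiv:math-ph/0104023.

\bibitem{bauerduerr}
G. Bauer and D. D\"urr, The Maxwell--Lorentz system of a rigid charge,
\textit{Ann. Henri Poincar\'e} \textbf{2} (2001), 179--196.

\bibitem{bielecki}
A. Bielecki, Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie
des \'equations diff\'erentielles ordinaires,
\textit{Bull. Acad. Polon. Sci.} \textbf{4} (1956), 261--264.

\bibitem{falconi}
M. Falconi, Global solution of the electromagnetic field-particle system of equations,
arXiv:1311.1675.

\bibitem{IKS}
V. Imaikin, A. Komech and H. Spohn, Rotating charge coupled to the Maxwell field:
scattering theory and adiabatic limit, \textit{Monatsh. Math.} \textbf{142} (2004), 143--156.

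\bibitem{KK}
A. Komech and E. Kopylova, On the stability of solitons for the Maxwell--Lorentz equations
with rotating particle, \textit{Milan J. Math.} \textbf{91} (2023), 155--173.

\bibitem{komechspohn}
A. Komech and H. Spohn, Long-time asymptotics for the coupled Maxwell--Lorentz equations,
\textit{Comm. Partial Differential Equations} \textbf{25} (2000), 559--584.

\bibitem{KK2}
E. Kopylova and A. Komech, On global attraction to solitons for 3D Maxwell--Lorentz
equations, arXiv:2308.03611.

\bibitem{kunze}
M. Kunze, On the absence of radiationless motion for a rotating classical charge,
\textit{Adv. Math.} \textbf{223} (2010), 1632--1665.

\bibitem{kwapisz}
J. Kwapisz, Weighted norms and Volterra integral equations in $L^p$ spaces,
\textit{J. Appl. Math. Stochastic Anal.} \textbf{4} (1991), 161--164.

\bibitem{minty}
G. J. Minty, Monotone (nonlinear) operators in Hilbert space,
\textit{Duke Math. J.} \textbf{29} (1962), 341--346.

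\bibitem{nodvik}
J. S. Nodvik, A covariant formulation of classical electrodynamics for charges of finite
extension, \textit{Ann. Phys.} \textbf{28} (1964), 225--319.

\bibitem{spohn}
H. Spohn, \textit{Dynamics of Charged Particles and Their Radiation Field},
Cambridge University Press, Cambridge, 2004.

\end{thebibliography}

\end{document}
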